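\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cl}{\mathcal L}
\newcommand{\cs}{\mathcal S}
\newcommand{\cp}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A short proof of the atomic decomposition of generalized
Besov-type and Triebel-Lizorkin-type spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
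Primary 46E35; Secondary 42B35, 42B25.
\endgraf {\it Key words and phrases}. Besov space, Triebel-Lizorkin space,
Peetre maximal function, atom, molecule, pseudo-differential operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
{\bf Abstract.}
This paper gives a short proof of the atomic and molecular decomposition
theorem of Liang, Sawano, Ullrich, Yang and Yuan for Besov-type and
Triebel-Lizorkin-type spaces over a quasi-normed function lattice.
The atoms come from a partition of unity. A single pointwise estimate
gives both the convergence of molecular series and the bound for their sums.
Neither local means nor any non-degeneracy of the lattice is needed.
Two numerical hypotheses in the 2012 statement of the theorem are shown
by examples to be insufficient, and they are replaced by conditions that
cannot be weakened. The same tools yield a direct proof of the boundedness
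of pseudo-differential operators on these spaces.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{s1}

Since the work of Frazier and Jawerth \cite{fj85,fj90}, smooth atoms have
been a standard way to pass from function spaces to sequence spaces.
Hedberg and Netrusov \cite{hn07} put this theory on an axiomatic basis,
with a vector-valued maximal inequality among the axioms.
Rauhut and Ullrich \cite{ru11} instead placed the maximal function of
Peetre \cite{p75} inside the norm and used coorbit theory; see \cite{ksu}
for the quasi-Banach extension. Building on their idea, Liang, Sawano,
Ullrich, Yang and Yuan \cite{lsuyy} defined four scales of spaces
$A^{w,\tau}_{\cl,q,a}(\rn)$ from a lattice $\cl$, a weight $w$ and
a Peetre exponent $a$.

The central result of \cite{lsuyy} is its Theorem 4.5. It asserts that these
spaces are characterized by atoms and by molecules with $K$ derivatives,
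vanishing moments up to order $L$ and decay of order $N$, provided that
\begin{gather}
L>\alpha_3+\delta+n-1+\gamma-n\tau+\alpha_1,\qquad
N>L+\alpha_3+\delta+2n,\label{old1}\\
K+1>\alpha_2+n\tau,\qquad L+1>\alpha_1.\label{old2}
\end{gather}
The parameters are recalled in Section \ref{s2}. All our references to
\cite{lsuyy} concern the arXiv text of May 2012, which we have not compared
with the journal version.

That theorem has three parts: every element of the space has an atomic
expansion, molecular series converge, and their sums obey a quasi-norm bound.
We prove the first two under hypotheses no stronger than those of \cite{lsuyy}.
\emph{The third is false under \eqref{old1} and \eqref{old2}}, even for
atoms on the real line (Example \ref{e1}). We prove it when
\begin{equation}\label{new}
K>\alpha_2+n\tau,\qquad L+1>\alpha_1+a,\qquad N>\alpha_1+a+n,
\end{equation}
and we show that none of these three inequalities can be relaxed, even to
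equality, in the generality of the theorem (Proposition \ref{p1}).
The first two repair \eqref{old2}. Once they hold, the third follows
from \eqref{old1}, and \eqref{old1} has no other use.

The proof in \cite{lsuyy} goes through a characterization by local means,
a Calder\'on formula with compactly supported kernels, an almost orthogonality
lemma, and a separate convergence argument based on a lower bound for
$\|\chi_Q\|_\cl$. The other usual route goes through the $\varphi$-transform
and almost diagonal matrices; see \cite{fj90} and, for a recent version,
\cite{bhyy}. Our proof is shorter for the following reasons.
\begin{itemize}
\item Each Littlewood-Paley piece of $f$ is a power of the Laplacian applied
to a smooth function. Cutting this function \emph{before} applying the
Laplacian produces atoms, and the Peetre maximal function in the definition
of the space supplies their coefficients.
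\item We sum a Taylor remainder over all cubes of one generation before
integrating it. No estimate for an individual pair of cubes is needed.
\item The synthesis estimate at level zero holds for every test function,
so it already contains the convergence of the series.
\item The four scales and all values of $q$ are treated together, through
shifts of the index.
\end{itemize}

The ingredients have predecessors. Partitions of unity, and powers of the
Laplacian as a source of moments, are used by Triebel
\cite[Sections 13 and 14]{t97}. Atoms that are powers of an operator applied to
compactly supported functions also occur in the recent work of Calzi \cite{c26}.
Lemma \ref{l1} is standard; see \cite[Section 2]{j11}. Lemma \ref{l2} is
\cite[Lemma 2.9]{lsuyy}, a descendant of a lemma of Rychkov \cite{r99};
we reprove it with the shift operators of \cite{hn07}. Lemma \ref{l3} is
a summed variant of the estimates in \cite[Appendix B]{fj90}.
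Pointwise bounds for pseudo-differential operators by Peetre maximal functions
were developed by Johnsen \cite{j11}. What we contribute is the shortened
argument, the conditions \eqref{new} and their necessity.

Section \ref{s2} contains the definitions and two lemmas, and Section \ref{s3}
the decomposition theorem with its complete proof. The last two sections are
not needed for that proof. Section \ref{s4} obtains the main application in
\cite{lsuyy}, to pseudo-differential operators, with no added hypothesis.
Section \ref{s5} contains the counterexamples.

We end with some conventions. Put $\zz_+:=\{0,1,\dots\}$ and $\jb{x}:=1+|x|$,
so that $\jb{x+y}\le\jb{x}\jb{y}$. The dyadic cube
$Q_{jk}:=2^{-j}(k+[0,1)^n)$ has center $c_{jk}$, and a dyadic cube $Q$ has
side length $2^{-j_Q}$. We write $\widehat\phi(\xi):=\int\phi(x)e^{-ix\cdot\xi}\,dx$
and $\phi_j:=2^{jn}\phi(2^j\cdot)$. Fix $\Phi,\varphi\in\cs(\rn)$ such that
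\begin{itemize}
\item $\widehat\Phi$ is supported in $\{|\xi|\le2\}$ and has no zero in
$\{|\xi|\le5/3\}$;
\item $\widehat\varphi$ is supported in $\{1/2\le|\xi|\le2\}$ and has no zero in
$\{3/5\le|\xi|\le5/3\}$.
\end{itemize}
As an exception to the dilation notation, $\varphi_0:=\Phi$.
Constants implied by $\ls$ may depend on the fixed parameters and auxiliary
functions, but not on points, levels, distributions, coefficients or molecules.

\section{Settings and inequalities}\label{s2}

\subsection{Basic assumptions}

Let $\|\cdot\|_\cl$ be a $[0,\infty]$-valued functional on measurable
functions on $\rn$, equal to $\infty$ on those that are not finite almost
everywhere. We assume the following conditions of \cite{lsuyy}.
\begin{itemize}
\item[] $(\cl1)$--$(\cl3)$ $\|\cdot\|_\cl$ is a quasi-norm, with functions
identified almost everywhere.
\item[] $(\cl4)$ If $|g|\le|h|$, then $\|g\|_\cl\le\|h\|_\cl$.
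\item[] $(\cl5)$ If $0\le g_m\uparrow g$, then $\|g\|_\cl\le\sup_m\|g_m\|_\cl$.
\end{itemize}
The weight $w=\{w_j\}_{j\in\zz_+}$ is a sequence of positive measurable
functions satisfying, for some $\alpha_1,\alpha_2\ge0$,
\begin{itemize}
\item[] (W1) $2^{-m\alpha_1}w_j\ls w_{j+m}\ls2^{m\alpha_2}w_j$ for all $j,m\in\zz_+$.
\end{itemize}
Throughout, $a\in(0,\infty)$, $\tau\in[0,\infty)$ and $q\in(0,\infty]$.

In \cite{lsuyy} it is further assumed, with $\alpha_3,\gamma,\delta\ge0$
and $N_0>0$, that
\begin{itemize}
\item[] $(\cl6)$ $\|\jb{\cdot}^{-N_0}\|_\cl<\infty$, and
$\|\chi_{Q_{jk}}\|_\cl\gtrsim2^{-j\gamma}\jb{k}^{-\delta}$ for $j\in\zz_+$, $k\in\zz^n$;
\item[] (W2) $w_j(x)\ls w_j(y)\jb{2^j(x-y)}^{\alpha_3}$;
\end{itemize}
and that $a>N_0+\alpha_3$. Our two theorems use none of these three assumptions.

For a sequence $g=\{g_j\}_{j\in\zz_+}$ of measurable functions, let $\|g\|_Y$
be any one of
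\begin{align*}
\|g\|_{Y_B}&:=\sup_Q|Q|^{-\tau}\Big(\sum_{j\ge\max(j_Q,0)}
\|\chi_Qw_jg_j\|_\cl^q\Big)^{1/q},\\
\|g\|_{Y_F}&:=\sup_Q|Q|^{-\tau}\Big\|\chi_Q\Big(\sum_{j\ge\max(j_Q,0)}
|w_jg_j|^q\Big)^{1/q}\Big\|_\cl,\\
\|g\|_{Y_{\mathcal N}}&:=\Big(\sum_{j\ge0}\sup_Q|Q|^{-\tau q}
\|\chi_Qw_jg_j\|_\cl^q\Big)^{1/q},\\
\|g\|_{Y_{\mathcal E}}&:=\sup_Q|Q|^{-\tau}\Big\|\chi_Q\Big(\sum_{j\ge0}
|w_jg_j|^q\Big)^{1/q}\Big\|_\cl.
\end{align*}
Here $Q$ runs over all dyadic cubes, and sums become suprema if $q=\infty$.
Each of these is a quasi-norm inheriting $(\cl4)$ and $(\cl5)$, and
$\|g\|_Y<\infty$ forces every $g_j$ to be finite almost everywhere.
The \emph{Peetre maximal operators} are
\[
\cp_jg(x):=\sup_{y\in\rn}\frac{|g(y)|}{\jb{2^j(x-y)}^a},\qquad j\in\zz_+.
\]

\begin{definition}
The space $A=A^{w,\tau}_{\cl,q,a}(\rn)$ consists of the $f\in\cs'(\rn)$ with
\[
\|f\|_A:=\|\{\cp_j(\varphi_j*f)\}_j\|_Y<\infty.
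\]
The space $\fa=a^{w,\tau}_{\cl,q,a}(\rn)$ consists of the complex sequences
$\lambda=\{\lambda_{jk}\}_{j\in\zz_+,\,k\in\zz^n}$ with
\[
\|\lambda\|_\fa:=\|\{\cp_j\Lambda_j\}_j\|_Y<\infty,\qquad\text{where }
\Lambda_j:=\sum_k\lambda_{jk}\chi_{Q_{jk}}.
\]
The four choices of $Y$ give the scales $B$, $F$, $\mathcal N$ and $\mathcal E$.
\end{definition}

\subsection{Inequalities}

Put $\omega:=\jb{\cdot}^{-a-n-1}$. Note that $|\phi_j|\ls\omega_j$ for each
$\phi\in\cs(\rn)$.

\begin{lemma}\label{l1}
For every measurable $g$ and all $j,l\in\zz_+$,
\[
\cp_j\cp_jg=\cp_jg,\qquad
\cp_jg\le2^{a\max(l-j,0)}\cp_lg,\qquad
\omega_j*|g|\ls\cp_jg.
\]
Moreover, $\cp_jg(y)\le\jb{2^j(x-y)}^a\cp_jg(x)$ for all $x,y$. Hence $\cp_jg$
is finite everywhere, with polynomial growth, once it is finite at one point.
\end{lemma}

\begin{proof}
The pointwise inequality follows from $\jb{u+v}\le\jb{u}\jb{v}$, and it gives
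$\cp_j\cp_jg=\cp_jg$. The comparison of $\cp_j$ with $\cp_l$ follows from
$\jb{2^lu}\le2^{\max(l-j,0)}\jb{2^ju}$. For the convolution, integrate
$|g(x-u)|\le\jb{2^ju}^a\cp_jg(x)$ against $\omega_j(u)$.
\end{proof}

\begin{lemma}\label{l2}
Let $D_1>\alpha_1$ and $D_2>\alpha_2+n\tau$. For nonnegative measurable $g_l$, put
\[
G_j:=\sum_{l\le j}2^{-(j-l)D_2}g_l+\sum_{l>j}2^{-(l-j)D_1}g_l.
\]
Then $\|G\|_Y\ls\|g\|_Y$.
\end{lemma}

\begin{proof}
Let $(S^mg)_j:=g_{j+m}$, with $g_l:=0$ for $l<0$. For $m\ge0$,
\[
\|S^mg\|_Y\ls2^{m\alpha_1}\|g\|_Y,\qquad
\|S^{-m}g\|_Y\ls2^{m(\alpha_2+n\tau)}\|g\|_Y.
\]
Indeed, (W1) replaces $w_j$ by $w_{j\pm m}$ at the cost of $2^{m\alpha_1}$ or
$2^{m\alpha_2}$. For $S^{-m}$ on $Y_B$ and $Y_F$ we also replace $Q$ by its
$m$-th dyadic ancestor, which costs $2^{mn\tau}$.
By the Aoki-Rolewicz theorem \cite{a42,r57}, every quasi-norm satisfies
$\|\sum_ih_i\|^r\le C\sum_i\|h_i\|^r$ for all finite sums, with fixed $r>0$
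and $C$. By $(\cl5)$, this extends in $Y$ to series with nonnegative terms.
Apply it to
$G=\sum_{m\ge0}2^{-mD_2}S^{-m}g+\sum_{m\ge1}2^{-mD_1}S^mg$.
\end{proof}

We also need the usual Littlewood-Paley decomposition. Take
$\zeta\in C_c^\infty(\rn)$ equal to $1$ for $|\xi|\le4/3$ and to $0$ for
$|\xi|\ge3/2$. Define $\Psi,\psi\in\cs(\rn)$ by $\widehat\Psi:=\zeta/\widehat\Phi$
and $\widehat\psi:=(\zeta-\zeta(2\cdot))/\widehat\varphi$, and put $\psi_0:=\Psi$.
Then $\sum_{j\le J}\widehat{\psi_j}\widehat{\varphi_j}=\zeta(2^{-J}\cdot)$, so
\begin{equation}\label{LP}
f=\sum_{j\ge0}\psi_j*\varphi_j*f\qquad\text{in }\cs'(\rn).
\end{equation}
Since $\widehat\varphi$ and $\widehat\psi$ vanish near $0$, they can be divided
by any power of $|\xi|^2$. Thus, for any $K,M\in\zz_+$, there are Schwartz
functions $\psi^\flat$, $\varphi^\flat$, $\varphi^\beta$ with
\begin{equation}\label{div}
\psi=\Delta^M\psi^\flat,\qquad\varphi=\Delta^M\varphi^\flat,\qquad
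\varphi=\sum_{|\beta|=K}\partial^\beta\varphi^\beta.
\end{equation}

\section{Atomic and molecular decompositions}\label{s3}

\subsection{Atoms and molecules}

\begin{definition}
Let $K,L\in\zz_+$ and $N>L+n$. A \emph{molecule} for $Q_{jk}$ is a function
$\fM_{jk}\in C^K(\rn)$ such that
\[
|\partial^\beta\fM_{jk}(x)|\le2^{j|\beta|}\jb{2^j(x-c_{jk})}^{-N}
\qquad(|\beta|\le K)
\]
and, if $j\ge1$, $\int x^\beta\fM_{jk}(x)\,dx=0$ for $|\beta|\le L$.
An \emph{atom} for $Q_{jk}$ is a function $\fA_{jk}\in C^K(\rn)$ that is supported in
the concentric cube $3Q_{jk}$, has the same vanishing moments, and satisfies
$|\partial^\beta\fA_{jk}|\le2^{j|\beta|}$ for $|\beta|\le K$.
\end{definition}

For every $N$, an atom is a molecule up to a factor depending only on $n$ and $N$.
The factor $2^{j|\beta|}$, which is needed for this, is missing from
\cite[Definition 4.2]{lsuyy}. Inserting it only enlarges the class of molecules.

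\begin{theorem}\label{t1}
Assume $(\cl1)$--$(\cl5)$ and {\rm(W1)}. Let $K,L\in\zz_+$ and $N>L+n$.
The following hold in each of the four scales.

{\rm(i) (Analysis)} Every $f\in A$ can be written as
$f=\sum_j\sum_k\lambda_{jk}\fA_{jk}$ in $\cs'(\rn)$, where the $\fA_{jk}$ are both
atoms and molecules and $\|\lambda\|_\fa\ls\|f\|_A$.

{\rm(ii) (Synthesis)} Assume \eqref{new}. If $\lambda\in\fa$ and the $\fM_{jk}$
are molecules, then $f:=\sum_{j,k}\lambda_{jk}\fM_{jk}$ converges unconditionally
in $\cs'(\rn)$, and $\|f\|_A\ls\|\lambda\|_\fa$. The same holds for atoms,
with no condition on $N$.
\end{theorem}

\subsection{Proof of Theorem \ref{t1}}

The moment conditions enter only through the next lemma, which we use with $b=a$.

\begin{lemma}\label{l3}
Let $b\ge0$, $0\le\sigma\le L+1$ and $\rho:=\max(b,L,\sigma)<N-n$.
Let $0<t\le1$ and $c_k=c_0+tk$ for $k\in\zz^n$. Suppose that
$|m_k(x)|\le\jb{(x-c_k)/t}^{-N}$ and that $m_k$ has vanishing moments up to
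order $L$. Then, for all $\phi\in\cs(\rn)$ and uniformly in $t$ and $c_0$,
\[
\sum_k\jb{c_k}^b\Big|\int m_k\phi\Big|\ls t^\sigma p(\phi),\qquad
\text{where }p(\phi):=\max_{|\beta|\le L+1}
\big\|\jb{\cdot}^{b+n+1}\partial^\beta\phi\big\|_\infty.
\]
\end{lemma}

\begin{proof}
Assume $p(\phi)=1$ and put
$R(c,h):=\phi(c+h)-\sum_{|\beta|\le L}\partial^\beta\phi(c)h^\beta/\beta!$.
Use Taylor's theorem if $|h|\le1$, and bound each term separately if $|h|>1$.
This gives
\[
\jb{c}^b|R(c,h)|\ls
\begin{cases}
|h|^{L+1}\jb{c}^{-n-1},&|h|\le1,\\
|h|^b\jb{c+h}^{-n-1}+|h|^L\jb{c}^{-n-1},&|h|>1.
\end{cases}
\]
Since $\sum_k\jb{z+tk}^{-n-1}\ls t^{-n}$ uniformly in $z$, we obtain
$\sum_k\jb{c_k}^b|R(c_k,h)|\ls t^{-n}(|h|^\sigma+|h|^\rho)$.
The moment conditions give $\int m_k\phi=\int m_k(c_k+h)R(c_k,h)\,dh$. Hence
\[
\sum_k\jb{c_k}^b\Big|\int m_k\phi\Big|
\ls t^{-n}\int\jb{h/t}^{-N}(|h|^\sigma+|h|^\rho)\,dh
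\ls t^\sigma+t^\rho\le2t^\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} {\rm(Synthesis part)}]
By \eqref{new} and $N>L+n$, we can choose $\sigma$ with
$\max(L,\alpha_1+a)<\sigma<\min(L+1,N-n)$. Put
\[
g_l:=\cp_l\Lambda_l,\qquad
U_{jl}:=\sum_k|\lambda_{lk}|\,|\varphi_j*\fM_{lk}|.
\]
By the definition of $\cp_i$,
\begin{equation}\label{coef}
|\lambda_{lk}|\le\jb{2^i(y-c_{lk})}^a\,\cp_i\Lambda_l(y)
\qquad(y\in\rn,\ i\in\zz_+).
\end{equation}

Suppose that $l\le j$. Since $N>a+n$, \eqref{coef} with $i=l$ gives
$\sum_k|\lambda_{lk}||\partial^\beta\fM_{lk}|\ls2^{l|\beta|}g_l$ for $|\beta|\le K$.
If $j\ge1$, then \eqref{div} gives
$\varphi_j*\fM_{lk}=2^{-jK}\sum_{|\beta|=K}\varphi^\beta_j*\partial^\beta\fM_{lk}$.
If $j=l=0$, we use $\beta=0$ and $|\Phi|\ls\omega$. In both cases
$U_{jl}\ls2^{-(j-l)K}\omega_j*g_l$, and Lemma \ref{l1} yields
\begin{equation}\label{low}
\cp_jU_{jl}\ls2^{-(j-l)K}g_l\qquad(l\le j).
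\end{equation}

Suppose that $l>j$, and fix $y$. Apply Lemma \ref{l3} with
\[
b=a,\qquad t=2^{j-l},\qquad c_k=2^j(c_{lk}-y),\qquad m_k(x)=\fM_{lk}(y+2^{-j}x),
\]
and with $\phi=\varphi(-\cdot)$, or $\phi=\Phi(-\cdot)$ if $j=0$.
Then $\int m_k\phi=\varphi_j*\fM_{lk}(y)$. So \eqref{coef} with $i=j$ gives
$U_{jl}(y)\ls2^{-(l-j)\sigma}\cp_j\Lambda_l(y)$, and Lemma \ref{l1} yields
\begin{equation}\label{high}
\cp_jU_{jl}\ls2^{-(l-j)(\sigma-a)}g_l\qquad(l>j).
\end{equation}

Thus $\sum_l\cp_jU_{jl}\ls G_j$, where $G$ is as in Lemma \ref{l2} with
$D_1=\sigma-a$ and $D_2=K$. That lemma gives $\|G\|_Y\ls\|\lambda\|_\fa$.
In particular, $G_0(x_0)<\infty$ for some $x_0$.

For $j=0$, the estimates \eqref{low} and \eqref{high} involve $\Phi$ only through
the factor $p(\Phi)$. Replacing $\Phi$ by $\phi(-\cdot)$, with $\phi\in\cs(\rn)$
arbitrary, and using $U_{0l}(0)\le\jb{x_0}^a\cp_0U_{0l}(x_0)$, we get
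\[
\sum_{l,k}\Big|\lambda_{lk}\int\fM_{lk}\phi\Big|\ls p(\phi)\jb{x_0}^aG_0(x_0).
\]
So the series converges unconditionally to some $f\in\cs'(\rn)$.
Finally, $|\varphi_j*f|\le\sum_lU_{jl}$. Hence $\cp_j(\varphi_j*f)\ls G_j$
and $\|f\|_A\ls\|\lambda\|_\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} {\rm(Analysis part)}]
Put $g_j:=\cp_j(\varphi_j*f)$. Take $M$ in \eqref{div} with $2M>L$, and set
\[
u_0:=\Psi*\Phi*f,\quad E_0:=\mathrm{Id},\qquad
u_j:=\psi^\flat_j*\varphi_j*f,\quad E_j:=(4^{-j}\Delta)^M\quad(j\ge1).
\]
Then \eqref{LP} reads $f=\sum_jE_ju_j$. By Lemma \ref{l1}, $g_j$ is finite
everywhere and $|\partial^\beta u_j|\ls2^{j|\beta|}g_j$ for $|\beta|\le K+2M$.
Fix a nonnegative $\eta\in C_c^\infty((-1,2)^n)$ with $\eta(0)>0$ and
$\sum_k\eta(\cdot-k)=1$. Define
\[
b_{jk}:=E_j\big[\eta(2^j\cdot-k)\,u_j\big],\qquad
\lambda_{jk}:=C_0\inf_{Q_{jk}}g_j.
\]
The function $b_{jk}$ is supported in $3Q_{jk}$. For $j\ge1$, its moments of
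order less than $2M$ vanish, by integration by parts. By the Leibniz rule and
Lemma \ref{l1},
\[
|\partial^\beta b_{jk}|\ls2^{j|\beta|}\sup_{3Q_{jk}}g_j
\ls2^{j|\beta|}\inf_{Q_{jk}}g_j\qquad(|\beta|\le K).
\]
So, for a large enough constant $C_0$, we have $b_{jk}=\lambda_{jk}\fA_{jk}$,
where $\fA_{jk}$ is both an atom and a molecule; take $\fA_{jk}:=0$ if
$\lambda_{jk}=0$. The sum $\sum_kb_{jk}=E_ju_j$ is locally finite, and it converges in
$\cs'(\rn)$ because $\sum_k|b_{jk}|\ls g_j$ has polynomial growth.
This proves the expansion. Since $0\le\Lambda_j\le C_0g_j$, we have
$\cp_j\Lambda_j\le C_0\cp_jg_j=C_0g_j$. Therefore $\|\lambda\|_\fa\le C_0\|f\|_A$.
\end{proof}

\begin{remark}\label{r1}
Under the original hypotheses $(\cl6)$, (W2) and \eqref{old1}, molecular series
still converge, even when \eqref{new} fails. Indeed, put $b:=\alpha_3+\delta$.
Testing $\|\lambda\|_\fa$ on the cube $Q_{lk}$, and using $(\cl6)$ and
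$w_l\gtrsim2^{-l\alpha_1}\jb{\cdot}^{-\alpha_3}$, we find
\[
|\lambda_{lk}|\ls2^{l(\alpha_1+\gamma+\delta-n\tau)}\jb{c_{lk}}^b\|\lambda\|_\fa.
\]
For $l\ge1$, Lemma \ref{l3} with $t=2^{-l}$ and $\sigma=L+1$ gives
\[
\sum_k\Big|\lambda_{lk}\int\fM_{lk}\phi\Big|
\ls2^{-l(L+1-\alpha_1-\gamma-\delta+n\tau)}p(\phi)\|\lambda\|_\fa,
\]
which is summable by \eqref{old1}. For $l=0$, use
$\sum_k\jb{c_{0k}}^b|\fM_{0k}|\ls\jb{\cdot}^b$.
\end{remark}

\begin{remark}
If $a\le\alpha_3+\delta+n+\gamma-n\tau$, then \eqref{old1} implies our conditions
on $L$ and $N$. Also, suppose that for a particular lattice the quasi-norm of
$\fa$ changes only by a constant when $a$ is lowered to $a_0>0$. Then $a_0$ may
replace $a$ in \eqref{new}, because $\|f\|_A$ decreases as $a$ increases.
\end{remark}

\section{Boundedness of pseudo-differential operators}\label{s4}

Let $0\le\mu<1$, and let $s$ belong to the standard H\"ormander class
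$S^0_{1,\mu}$, that is,
$|\partial_x^\beta\partial_\xi^\nu s(x,\xi)|\le C_{\beta,\nu}\jb{\xi}^{\mu|\beta|-|\nu|}$
for all $\beta,\nu$. The operator
$Tf(x):=\int s(x,\xi)\widehat f(\xi)e^{ix\cdot\xi}\,d\xi$ on $\cs(\rn)$ extends by
duality to a weak-$*$ continuous operator on $\cs'(\rn)$; see
\cite[Chapter VII]{st93}. The next result contains \cite[Theorem 6.6]{lsuyy}.
It is proved by the classical integrations by parts, without atoms.

\begin{theorem}\label{t2}
Assume $(\cl1)$--$(\cl5)$ and {\rm(W1)}. Then $T$ is bounded on $A$.
\end{theorem}

\begin{proof}
Choose $M$ in \eqref{div} so that $D:=2M(1-\mu)>a+\alpha_1+\alpha_2+n\tau$.
For $g\in\cs(\rn)$,
\begin{equation}\label{ker}
\varphi_j*T(\psi_l*g)(x)=\int H(x,y)g(y)\,dy,\qquad
H(x,y):=\iint B(x,z,\xi)e^{i(z-y)\cdot\xi}\,d\xi\,dz,
\end{equation}
where $B=\varphi_j(x-z)s(z,\xi)\widehat{\psi_l}(\xi)$. If $j\ne l$, integration
by parts in $z$ allows us to take instead
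\[
B=\begin{cases}
\varphi^\flat_j(x-z)\widehat{\psi_l}(\xi)\,e^{-iz\cdot\xi}
(4^{-j}\Delta_z)^M\big[s(z,\xi)e^{iz\cdot\xi}\big],&j>l,\\[2pt]
\widehat{\psi_l}(\xi)\,(-|\xi|^{-2}\Delta_z)^M\big[\varphi_j(x-z)s(z,\xi)\big],&j<l.
\end{cases}
\]
On the support of $\widehat{\psi_l}$ we have $\jb{\xi}\sim2^l$. Each
$z$-derivative costs at most $2^l$ in the first line, and at most
$\max(2^j,2^{l\mu})\le2^{l-(1-\mu)(l-j)}$ in the second. So in all cases
\[
|\partial_\xi^\nu B|\le C_\nu2^{-D|j-l|}2^{-l|\nu|}\omega_j(x-z).
\]
Integration by parts in $\xi$ now gives
$|H(x,y)|\ls2^{-D|j-l|}\omega_j*\omega_l(x-y)$.

Let $f\in A$ and $g_l:=\cp_l(\varphi_l*f)$. The smooth function $g=\varphi_l*f$
is $O(\jb{\cdot}^a)$. Hence \eqref{ker} extends to it, by truncation, dominated
convergence and the continuity of $T$. By Lemma \ref{l1},
\[
\cp_j\big(\varphi_j*T(\psi_l*\varphi_l*f)\big)
\ls2^{-D|j-l|}\cp_jg_l\le2^{-(D-a)|j-l|}g_l.
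\]
Sum over $l$ by means of \eqref{LP}, and apply Lemma \ref{l2}.
\end{proof}

\section{Examples}\label{s5}

The spaces constructed here satisfy all the assumptions of \cite{lsuyy},
including $(\cl6)$, (W2) and $a>N_0+\alpha_3$. They have $\alpha_3=\delta=0$ and
$\gamma\le n\tau$.

\begin{proposition}\label{p1}
Let $q=\infty$, $\alpha_1,\alpha_2,\tau\ge0$, $a>n\tau$, $K,L\in\zz_+$ and $N>L+n$.
In each of the following cases there are $\cl$, $w$, one fixed family of atoms or
molecules, and finitely supported sequences $\lambda^{(m)}$ with
$\|\lambda^{(m)}\|_\fa\le1$, whose sums $f_m$ are unbounded in $A$:

{\rm(i)} $K\le\alpha_2+n\tau$, for atoms, in the scales $B$ and $F$;

{\rm(ii)} $L+1\le\alpha_1+a$, for atoms, in all four scales;

{\rm(iii)} $N\le\alpha_1+a+n$, for molecules, in all four scales.
\end{proposition}

\begin{proof}
Let $\eta$ be as in Section \ref{s3}, let $z_m:=4^me_1$ for $m\ge1$, and let $c>0$
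be a small constant. Atoms, molecules and coefficients that are not specified
are zero. We shall use the following fact:
\begin{equation}\label{sum}
\text{if $r\ge1$ and $I_d\to I\ne0$, then }\Big|\sum_{d=1}^mr^dI_d\Big|\to\infty.
\end{equation}

(i) Take $\cl=L^\infty$, $w_j=2^{j\alpha_2}$ and $\kappa:=\alpha_2+n\tau$. Then
\[
\|\lambda\|_\fa=\sup_{j,k}2^{j\kappa}|\lambda_{jk}|,\qquad
\|f\|_A=\sup_j2^{j\kappa}\|\varphi_j*f\|_\infty.
\]
For $0\le l<m$, attach to the cube $z_m+[0,2^{-l})^n$ the atom
\[
z_m+x\longmapsto c\,2^{-(m-l)K}(2^{-m}\partial_1)^{L+1}
\big[e^{i2^mx_1}\eta(2^lx)\big],
\]
and give it the coefficient $2^{-l\kappa}$ in $\lambda^{(m)}$. Then
$\|\lambda^{(m)}\|_\fa=1$ and
\[
2^{m\kappa}\varphi_m*f_m(z_m)=c\sum_{d=1}^m2^{d(\kappa-K)}I_d,\qquad
I_d:=\int\partial_1^{L+1}\varphi(y)\,e^{-iy_1}\eta(-2^{-d}y)\,dy.
\]
Since $I_d\to i^{L+1}\widehat\varphi(e_1)\eta(0)\ne0$, \eqref{sum} applies.

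(ii) Let $v:=2^{ma}$ on $R_m:=z_m+[0,1)^n$ for $m\ge1$, and $v:=1$ elsewhere.
Take $\|g\|_\cl:=\|vg\|_{L^{1/\tau}}$, with $1/0:=\infty$, and $w_j=2^{-j\alpha_1}$.
Then $(\cl6)$ holds with $\gamma=n\tau$, $\delta=0$ and any $N_0$ such that
$\max(a/2,n\tau)<N_0<a$. In all four scales,
\begin{equation}\label{two}
\|g\|_Y\le\sup_j\|vw_jg_j\|_\infty,\qquad
\|f\|_A\gtrsim2^{ma}|\Phi*f(z_m+y_0)|
\end{equation}
for each fixed $y_0$. The second inequality comes from taking $Q=R_m$ and $j=0$.

Put $V:=[2,3)\times[0,1)^{n-1}$, and let
\[
\lambda^{(m)}_{lk}:=2^{l(\alpha_1+a)-ma}\qquad
\text{if }1\le l\le m\text{ and }Q_{lk}\subset z_m+V.
\]
For $1\le l\le m$ we have
$w_l\cp_l\Lambda_l(x)=2^{(l-m)a}\big(1+2^l\operatorname{dist}(x,z_m+V)\big)^{-a}$.
On $R_i$ this distance is at least $1$ if $i\le m$, and at least $2^i$ if $i>m$.
Hence $vw_l\cp_l\Lambda_l\le1$ everywhere, and $\|\lambda^{(m)}\|_\fa\le1$.

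Let $h:=\partial_1^{L+1}\eta$, and use the atoms $\fA_{lk}:=c\,h(2^l\cdot-k)$.
With $\Theta_l:=\sum_{Q_{lk}\subset V}\eta(2^l\cdot-k)$, we get
\[
2^{ma}\Phi*f_m(z_m+y_0)
=c\sum_{l=1}^m2^{l(\alpha_1+a-L-1)}(\partial_1^{L+1}\Phi)*\Theta_l(y_0).
\]
Now $\Theta_l\to\chi_V$ in $L^1$, and $(\partial_1^{L+1}\Phi)*\chi_V$ is not
identically zero, as its Fourier transform shows. Choose $y_0$ where it does not
vanish, and apply \eqref{sum} and \eqref{two}.

(iii) Keep the space and the sequences of (ii). For $Q_{lk}\subset z_m+V$, put
$\fM_{lk}:=c\,2^{-lN}h(\cdot-z_m)$. This is a molecule, since
$\jb{2^l(x-c_{lk})}\ls2^l$ on its support. There are $2^{ln}$ such cubes at
level $l$, so
\[
2^{ma}\Phi*f_m(z_m+y_0)=c\,\Phi*h(y_0)\sum_{l=1}^m2^{l(\alpha_1+a+n-N)}.
\]
Since $\widehat\eta(0)=1$, we can choose $y_0$ with $\Phi*h(y_0)\ne0$.
Then \eqref{two} finishes the proof.
\end{proof}

\begin{example}\label{e1}
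Let $n=1$, $q=\infty$, $\tau=\alpha_1=0$, $K=L=1$ and $N=5$. In the spaces above,
$\alpha_3=\gamma=\delta=0$, so \eqref{old1} and \eqref{old2} hold whenever
$\alpha_2<2$. Nevertheless the synthesis bound for atoms fails
\begin{itemize}
\item for $\alpha_2=3/2$ and $a=1$, by Proposition \ref{p1}(i);
\item for $\alpha_2=0$ and $a=3$, by Proposition \ref{p1}(ii).
\end{itemize}
In each case exactly one inequality of \eqref{new} is violated, so both changes to
\eqref{old2} are needed. They correspond to two steps in the proof of
\cite[Lemma 4.7]{lsuyy}. There a gain of order $K+1$ is drawn from $K$ derivatives,
and $\cp_j$ is compared with $\cp_l$, for $l>j$, without the factor $2^{(l-j)a}$.
\end{example}

\end{document}
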